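\documentclass[10pt,onecolumn]{IEEEtran}

\usepackage{amsthm,amsmath,amssymb}
\usepackage{paralist}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}\newtheorem{defn}{Definition}
\theoremstyle{remark}\newtheorem{ex}{Example}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Dv}{D_\mathrm{fmse}(K_1^N,\lambda_1^N)}
\newcommand{\Dfr}{D^*_\mathrm{fr}(K_1^N)}
\newcommand{\Dec}{D^*_\mathrm{ec}(R_1^N)}

\begin{document}

\title{Distributed Functional Scalar Quantization:\\ The Exact High-Resolution Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Distributed functional scalar quantization (DFSQ) concerns the recovery of a function of several dependent sources from separately quantized samples. Existing theory gives the high-resolution distortion of companding quantizers. We determine the high-resolution distortion of the best fixed-rate scalar code of any kind, with arbitrary measurable cells and an arbitrary decoder. The result holds for every joint density that is positive on its rectangular, possibly unbounded, support and for every locally Lipschitz computation, subject to a growth and moment condition. The optimum is reached by merging source values that the computation cannot distinguish, companding, and applying the computation to the codewords. The matching converse is expressed through fractional cliques of the characteristic graph and is valid for any support. We also give a necessary and sufficient condition for the companding formula of Sun, Misra, and Goyal, extend that formula to nonsmooth computations, and find conditions under which their entropy-constrained distortion is optimal among all scalar codes.
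\end{abstract}

\section{Introduction}
\label{sec:intro}

\IEEEPARstart{M}{easurements} in a sensor network are often collected so that some quantity can be computed from them. In the standard model, $N$ terminals observe the components of a random vector $X=(X_1,\ldots,X_N)$. Each terminal sends a short description of its own component to a central decoder, which estimates $g(X)$ for a known function $g$.

When delay rules out long blocks, each sample is quantized by itself, and the natural asymptotic regime is that of high resolution. Misra, Goyal, and Varshney~\cite{MGV} developed this theory under the name \emph{distributed functional scalar quantization} (DFSQ). They computed the distortion of companding quantizers followed by a conditional-mean decoder. The main theorem of Sun, Misra, and Goyal~\cite{SMG} gives the same formula, for smooth $g$ and possibly unbounded sources, when the decoder just evaluates $g$ at the codewords.

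These results describe one family of codes. A general encoder may use disconnected cells whose structure changes with the rate, and the decoder may resolve the resulting ambiguity from the other messages. Such binning is the usual way to exploit dependence in distributed coding. The nearest-neighbor argument that reduces ordinary quantization to interval cells is not available here, so optimizing over companders does not identify the best possible performance.

This paper finds that performance. With $K_n$ messages at terminal $n$, the least mean-squared error is asymptotic to $\sum_n \Theta_n/(12K_n^2)$ for explicit constants $\Theta_n$. We characterize when they equal the companding constants of~\cite{MGV,SMG}, and we construct optimal codes when they are smaller. Neither continuity of the density nor second derivatives of $g$ are needed.

Sec.~\ref{sec:prelim} reviews earlier work and fixes notation. Sec.~\ref{sec:comp} treats companders, and Sec.~\ref{sec:all} contains the main results on arbitrary codes. Examples follow in Sec.~\ref{sec:examples} and conclusions in Sec.~\ref{sec:summary}. The theorems are proved in the appendices.

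\section{Preliminaries}
\label{sec:prelim}

\subsection{Previous Work}

For long blocks, the benefit of binning is established by the theorems of Slepian and Wolf~\cite{SW} and Wyner and Ziv~\cite{WZ}. For discrete sources, the values that an encoder must keep apart are recorded by the characteristic graph of Witsenhausen~\cite{Wits}, which Orlitsky and Roche~\cite{OR} and Doshi \emph{et al.}~\cite{Doshi} used for function computation. We use the same graph on a continuous alphabet. Our use of fractional cliques parallels the antiblocking duality for graph entropy in~\cite{CKLMS}.

For a single encoder, the high-resolution optimum over all quantizers is given by Zador's theorem~\cite{Zador,GL} and its entropy-constrained counterpart~\cite{GP,GLL}. Recent extensions cover rectifiable measures~\cite{Aydin} and Bregman or locally quadratic distortions~\cite{BP}. In these works one encoder sees the whole source.

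The closest distributed results are~\cite{MGV,SMG,AKP}. In~\cite{MGV}, the source has a continuous density on the unit cube and $g$ is Lipschitz and piecewise smooth. That paper also studies non-regular companders, and shows that the optimal companding sequence is regular if $g$ is \emph{equivalence-free}. The idea of merging equivalent source values before fine quantization comes from there. Its optimality statements compare sequences generated by fixed companders. Ang, Kim, and Pilanci~\cite{AKP} give the optimal leading constant for products and inner products of pairs with a smooth density, when the decoder multiplies the reproductions. We know of no earlier sharp converse for a general computation that covers all separate encoders and all joint decoders.

\subsection{High-resolution Scalar Quantizer Design}

We write $|\cdot|$ for both the Euclidean norm of a vector and the Lebesgue measure of a set. Logarithms have base two, and $\|w\|_{1/3}=(\int w^{1/3})^3$. Densities and derivatives are taken in fixed Borel versions.

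A \emph{point density} is a probability density $\lambda$ on $\R$; let $\Lambda$ be its distribution function. For $K\ge2$, the compander $Q_{K,\lambda}$ has thresholds
\[
p_k=\min\{x:\Lambda(x)=k/K\},\qquad k=1,\ldots,K-1 .
\]
As in~\cite{SMG}, each bounded cell $(p_{k-1},p_k]$ is mapped to its midpoint, and the two unbounded cells are mapped to $p_1$ and $p_{K-1}$.

For a scalar source with density $f$ and suitable tails, the mean-squared error is asymptotic to Bennett's integral $(12K^2)^{-1}\int f/\lambda^2$~\cite{Bennett,Linder}. The choice $\lambda\propto f^{1/3}$ reduces this to $\|f\|_{1/3}/(12K^2)$, and Zador's theorem says that no quantizer has a smaller leading term.

\subsection{Functional Scalar Quantizer Design}

Let $X$ have density $f$ on $\R^N$, with marginals $f_n$. Let $g:\R^N\to\R^M$ have partial derivatives $g_n$. Weights on the outputs can be absorbed into $g$. Once $n$ is fixed, $(x;y)$ denotes the vector whose $n$th entry is $x$ and whose other entries are $y\in\R^{N-1}$.

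\begin{defn}
The $n$th \emph{functional sensitivity profile}~\cite{MGV} is $\gamma_n(x)=(\E[|g_n(X)|^2\mid X_n=x])^{1/2}$. The $n$th \emph{weighted density} is
\[
w_n(x)=\gamma_n^2(x)f_n(x)=\int |g_n(x;y)|^2f(x;y)\,dy .
\]
\end{defn}

A \emph{code} consists of Borel encoders $q_1,\ldots,q_N$, each mapping $\R$ to a countable set, and a decoder $\hat g$. Its functional mean-squared error (fMSE) is
\[
D=\E\bigl[|g(X)-\hat g(q_1(X_1),\ldots,q_N(X_N))|^2\bigr].
\]
Let $\Dfr$ be the infimum of $D$ over codes in which $q_n$ takes at most $K_n$ values. Let $\Dec$ be the infimum over codes with $H(q_n(X_n))\le R_n$. Unless stated otherwise, limits are taken along a sequence $\kappa\to\infty$ with
\[
K_n/\kappa\to\alpha_n\in(0,\infty),\qquad n=1,\ldots,N .
\]

Write $Q(x)=(Q_{K_n,\lambda_n}(x_n))_{n=1}^N$. The \emph{simple decoder} outputs $g(Q(X))$, and we denote its fMSE by $\Dv$. Theorem~2 of~\cite{SMG} states that
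\begin{equation}
\label{eq:bennett}
\lim_{\kappa\to\infty}\kappa^2\Dv=\mathcal B,\qquad\text{where}\quad
\mathcal B=\sum_{n=1}^N\frac1{12\alpha_n^2}\E\left[\left(\frac{\gamma_n(X_n)}{\lambda_n(X_n)}\right)^2\right].
\end{equation}
Its hypotheses are a continuous positive density, bounded first and second derivatives of $g$, an integrability condition, and a condition on the unbounded cells. (All references to the statements of~\cite{SMG} are to its June 2012 version.) Minimizing $\mathcal B$ over the point densities gives
\begin{equation}
\label{eq:compopt}
\sum_{n=1}^N\frac{\|w_n\|_{1/3}}{12\alpha_n^2}.
\end{equation}

\subsection{Main Contributions of Paper}

The main result, Theorem~\ref{thm:main}, evaluates $\lim\kappa^2\Dfr$. It rests on Theorem~\ref{thm:conv}, a lower bound for all codes that assumes only a joint density and differentiability almost everywhere. The chief difficulty is that the cells are arbitrary sets, on which $f$ need not be nearly constant and $g$ need not be nearly linear. We handle it with a variance bound for product sets that survives the removal of a small exceptional subset.

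Two further results complete the picture. Theorem~\ref{thm:comp} determines exactly when \eqref{eq:bennett} holds. It confirms the extension to nonsmooth Lipschitz computations anticipated in~\cite[Sec.~IV-A, Remark~3]{SMG}. Theorem~\ref{thm:ec} gives the entropy-constrained optimum over all codes under additional hypotheses.

\section{Functional Quantization with Companders}
\label{sec:comp}

We begin with the simple decoder, which supplies the achievability half of the later results. The following conditions are used:
\begin{asparaenum}
\item[A1.] The source $X$ has a density $f$ on $\R^N$.
\item[A2.] The function $g$ is Borel and is differentiable at $X$ with probability one.
\item[A3.] For each $n$, $\lambda_n(X_n)>0$ with probability one.
\end{asparaenum}

To state a tail criterion, put $u_n=\min\{\Lambda_n,1-\Lambda_n\}$ and
\[
J_n(x)=\{t:u_n(t)\ge u_n(x)/2\},\qquad
\Delta_n(x)=\sup_{t\in J_n(x),\,t\ne x}\frac{|t-x|}{|\Lambda_n(t)-\Lambda_n(x)|}.
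\]
For $x\in\R^N$, let $L_n(x)$ be the Lipschitz constant of $g$ in its $n$th argument on the box $\prod_m J_m(x_m)$.

\begin{thm}
\label{thm:comp}
Assume A1--A3, and let $Z_\kappa=\kappa\,(g(X)-g(Q(X)))$.
\begin{enumerate}
\item[(a)] $Z_\kappa$ converges in distribution to $\sum_n g_n(X)U_n/(\alpha_n\lambda_n(X_n))$, where the $U_n$ are uniform on $[-\frac12,\frac12]$ and independent of each other and of $X$.
\item[(b)] We always have $\liminf\kappa^2\Dv\ge\mathcal B$. If $\mathcal B<\infty$, then \eqref{eq:bennett} holds if and only if
\begin{equation}
\label{eq:ui}
\lim_{t\to\infty}\limsup_{\kappa\to\infty}\E\bigl[|Z_\kappa|^2\one\{|Z_\kappa|>t\}\bigr]=0 .
\end{equation}
\item[(c)] If $\E[L_n(X)^2\Delta_n(X_n)^2]<\infty$ for every $n$, then $\mathcal B<\infty$ and \eqref{eq:bennett} holds.
\end{enumerate}
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:comp}.
\end{IEEEproof}

\subsection{Remarks}

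\begin{asparaenum}[1.]
\item Suppose that $X$ lies in a bounded box, and that each $\lambda_n$ is supported on the corresponding side and bounded away from zero there. Then part (c) gives \eqref{eq:bennett} for every density and every Lipschitz $g$. The geometry of the set where $g$ is not differentiable plays no role.
\item The hypotheses stated in~\cite{SMG} do not by themselves imply \eqref{eq:ui}, because they leave long bounded cells uncontrolled. Example~\ref{ex:counter} shows this.
\item The asymptotic uniformity and whiteness of quantization errors, which underlie part (a), are classical; see~\cite{LN,VZ}. Part (c) is a domination condition in the spirit of~\cite{Linder}.
\end{asparaenum}

\section{Functional Quantization with Arbitrary Codes}
\label{sec:all}

We now remove all restrictions on the cells and on the decoder. The cost of giving the same index to two values of $X_n$ is measured by
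\begin{equation}
\label{eq:d}
d_n(x,x')=\int|g(x;y)-g(x';y)|^2\min\{f(x;y),f(x';y)\}\,dy .
\end{equation}

\begin{defn}
The $n$th \emph{characteristic graph} has vertex set $\R$, with $x$ and $x'$ adjacent if $d_n(x,x')>0$. A \emph{fractional clique} is a Borel function $\tau:\R\to[0,1]$ such that $\sum_{x\in S}\tau(x)\le1$ for every finite set $S$ of pairwise nonadjacent points. The $n$th \emph{quantization coefficient} is
\begin{equation}
\label{eq:Theta}
\Theta_n=\sup_\tau\,\|\tau^2w_n\|_{1/3},
\end{equation}
where the supremum is over fractional cliques of the $n$th graph.
\end{defn}

Clearly $\Theta_n\le\|w_n\|_{1/3}$. Changing $f$ on a null set does not affect $\Theta_n$, since $\tau$ can be set to zero on any null set.

\begin{thm}
\label{thm:conv}
Assume A1 and A2. For each $n$, let $\theta_n=0$ or $0<\theta_n<\Theta_n$. There is $D_0>0$ such that, for all $K_1,\ldots,K_N$,
\begin{equation}
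\label{eq:conv}
\Dfr\ge\min\left\{D_0,\ \sum_{n=1}^N\frac{\theta_n}{12K_n^2}\right\}.
\end{equation}
In particular, $\liminf\kappa^2\Dfr\ge\sum_n\Theta_n/(12\alpha_n^2)$.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:conv}.
\end{IEEEproof}

This bound is attained under the first of the following conditions together with either of the other two:
\begin{asparaenum}
\item[A4.] For some $L,r\ge0$ and $\beta>0$, we have $\E[|X|^{2(r+1+\beta)}]<\infty$ and
\[
|g(x)-g(x')|\le L(1+|x|+|x'|)^r|x-x'|\qquad\text{for all }x,x'\in\R^N .
\]
\item[A5.] There is a product $I=I_1\times\cdots\times I_N$ of closed, possibly unbounded, intervals such that $f>0$ almost everywhere on $I$ and $f=0$ outside $I$.
\item[A6.] Each characteristic graph is \emph{essentially complete}: after a null set is removed from $\{w_n>0\}$, any two distinct remaining points are adjacent.
\end{asparaenum}
By Rademacher's theorem, A1 and A4 imply A2.

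Under A4 and A5, call $x,x'\in I_n$ \emph{equivalent} if $g(x;y)=g(x';y)$ for all $y\in\prod_{m\ne n}I_m$. The equivalence classes are closed. Define the \emph{folding map} $\phi_n$ as follows. If $w_n(x)>0$, then $\phi_n(x)$ is the point of least absolute value equivalent to $x$, the positive one in case of a tie. Otherwise $\phi_n(x)=x$.

Lemma~\ref{lem:fold} shows that, apart from a null set, $I_n$ splits into countably many pieces on which $\phi_n$ is bi-Lipschitz and has a nonzero derivative $\phi_n'$. Omitting that null set from the sum, let
\begin{equation}
\label{eq:wfold}
\widetilde w_n(v)=\sum_{x:\,\phi_n(x)=v}\frac{w_n(x)}{|\phi_n'(x)|^3}.
\end{equation}

\begin{thm}
\label{thm:main}
Assume A1, A4, and at least one of A5 and A6. Then every $\Theta_n$ is finite and
\begin{equation}
\label{eq:main}
\lim_{\kappa\to\infty}\kappa^2\Dfr=\sum_{n=1}^N\frac{\Theta_n}{12\alpha_n^2}.
\end{equation}
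Under A5, the supremum in \eqref{eq:Theta} is attained and $\Theta_n=\|\widetilde w_n\|_{1/3}$. Under A6, $\Theta_n=\|w_n\|_{1/3}$. The limit is unchanged if the codes are restricted to the simple decoder and to companders applied to $\phi_n(X_n)$ under A5, or to $X_n$ under A6.
\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

\subsection{Remarks}

\begin{asparaenum}[1.]
\item Under A5, equivalence depends only on $g$ and the box $I$. However strongly the sources are correlated, binning of inequivalent values does not improve the leading term. The statement is for a fixed source, and it leaves room for gains at moderate rates.
\item The quantities $\Dfr$ and $\Theta_n$ are invariant under a $C^1$ diffeomorphism of each coordinate, so A4 need only hold after such a change of variables. This admits heavy tails. For instance, the Cauchy source with $g(x)=e^{-|x|}$ considered in~\cite{SMG} becomes a bounded source with a Lipschitz computation under $x\mapsto\arctan x$.
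\item The proof of Theorem~\ref{thm:conv} uses only approximate differentiability of $g$. It therefore covers Sobolev functions as well.
\item We do not claim that Theorem~\ref{thm:conv} is tight for every support, since binning patterns that are separately harmless may conflict when used together. Example~\ref{ex:mod} is a tight case in which both A5 and A6 fail.
\end{asparaenum}

\subsection{Asymptotically Optimal Quantizer Sequences}

Let $\lambda_0(x)=\frac\beta2(1+|x|)^{-1-\beta}$, with $\beta$ as in A4. Under A5, the proof of Theorem~\ref{thm:main} quantizes $\phi_n(X_n)$ with the point density
\begin{equation}
\label{eq:design}
\lambda_n\propto\widetilde w_n^{1/3}\,\one_{[-T,T]}+\eps\lambda_0 ,
\end{equation}
and lets $\kappa\to\infty$, then $T\to\infty$, then $\eps\to0$. A diagonal sequence attains \eqref{eq:main}. The polynomial tail is a device going back to Pierce~\cite{Pierce}. The next corollary says when the folding step can be omitted.

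\begin{cor}
Assume A1, A4, and A5. The companding value \eqref{eq:compopt} equals the optimum over all codes if and only if A6 holds. Otherwise it is strictly larger.
\end{cor}

\begin{IEEEproof}
Sufficiency is part of Theorem~\ref{thm:main}. For necessity, suppose $\Theta_n=\|w_n\|_{1/3}$, which is finite by Lemma~\ref{lem:ach}. A maximizer $\tau$ in \eqref{eq:Theta} then equals one almost everywhere on $\{w_n>0\}$. Two distinct points at which $\tau=1$ must be adjacent.
\end{IEEEproof}

\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}, if every $\Theta_n$ is positive, then
\[
\lim_{R\to\infty}2^{2R/N}\min_{K_1\cdots K_N\le2^R}\Dfr=\frac N{12}\Bigl(\prod_{n=1}^N\Theta_n\Bigr)^{1/N}.
\]
\end{cor}

\begin{IEEEproof}
The lower bound follows from \eqref{eq:conv} and the arithmetic--geometric mean inequality. For the upper bound, use \eqref{eq:main} with $\kappa=2^{R/N}$ and $K_n=\lfloor\alpha_n\kappa\rfloor$, where $\alpha_n\propto\Theta_n^{1/2}$ and $\prod_n\alpha_n=1$.
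\end{IEEEproof}

\subsection{Entropy-constrained Quantization}

Under an entropy constraint, an event of vanishing probability can carry a nonvanishing number of bits. We control such events with a quantitative form of adjacency:
\begin{asparaenum}
\item[A7.] For each $n$, the variables $\log f_n(X_n)$ and $\log\gamma_n(X_n)$ are integrable.
\item[A8.] For each $n$, there are a Borel set $S_n$ with $\Pr\{X_n\in S_n\}=1$ and a Borel function $\rho_n:\R\to(0,1]$ with $\E[\log\rho_n(X_n)]>-\infty$ such that
\[
d_n(x,x')\ge\rho_n(x)^2(x-x')^2\qquad\text{for }x,x'\in S_n,\ |x-x'|\le1 .
\]
\end{asparaenum}

\begin{thm}
\label{thm:ec}
Assume A1, A4, and A6--A8, and let $2^{R_n}/\kappa\to\alpha_n\in(0,\infty)$. Then
\begin{equation}
\label{eq:ec}
\lim_{\kappa\to\infty}\kappa^2\Dec=\sum_{n=1}^N\frac{2^{2h(X_n)+2\E[\log\gamma_n(X_n)]}}{12\alpha_n^2},
\end{equation}
where $h$ denotes differential entropy.
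\end{thm}

\begin{IEEEproof}
See Appendix~\ref{app:ec}.
\end{IEEEproof}

The right side of \eqref{eq:ec} is the value derived for companders in~\cite{MGV,SMG}. The new assertion is that no other code improves on it.

\section{Examples}
\label{sec:examples}

\subsection{An Example for Univariate Functional Quantization}

\begin{ex}
\label{ex:counter}
We show that the conditions of~\cite{SMG} need to be supplemented. Let $g(x)=x$ and $x_j=2^{j^2}$. Let $\varphi$ and $\psi$ be the $\mathcal N(0,1)$ and $\mathcal N(0,9)$ densities, and let $\Psi$ be the distribution function of $\psi$. With $c$ a normalizing constant, put
\[
f(x)=c\sum_{j\ge1}x_{j+1}^{-2}\,\varphi(x-x_j),\qquad \lambda(x)=\sum_{j\ge1}2^{-j}\psi(x-x_j).
\]
Both are continuous, bounded, and positive. The remaining conditions of~\cite[Theorem~1]{SMG} ask for integrability of $f/\lambda^m$ for $m=2,3,4$, and for
\begin{equation}
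\label{eq:oldtail}
\frac{\int_y^\infty(x-y)^2f(x)\,dx}{(1-\Lambda(y))^2}\to0\qquad(y\to\infty),
\end{equation}
together with the mirror condition at $-\infty$.

Integrability holds because $\int f/\lambda^4\le c\sum_j16^jx_{j+1}^{-2}\int\varphi/\psi^4<\infty$. Next, let
\[
\zeta(t)=(1-\Psi(t))^{-2}\int_t^\infty(x-t)^2\varphi(x)\,dx .
\]
This function is continuous, tends to zero at $+\infty$, and is $O(t^2)$ at $-\infty$. The ratio in \eqref{eq:oldtail} is at most $c\sum_j4^jx_{j+1}^{-2}\zeta(y-x_j)$. For $y\ge0$, the $j$th term is $O(4^jx_j^2/x_{j+1}^2)=O(4^{-j})$, so dominated convergence gives \eqref{eq:oldtail}. The mirror condition follows in the same way with $\zeta(x_j-y)$.

Now take $K=\lceil2^{j+2}/3\rceil$ and let $j\to\infty$. For fixed $t$, we have $1-\Lambda(x_j+t)=2^{-j}(2-\Psi(t)+o(1))$. Hence $p_{K-2}-x_j\to0$ and $p_{K-1}-x_{j+1}\to0$. The last bounded cell contains $[x_j+1,x_j+2]$. This interval has probability at least a constant times $x_{j+1}^{-2}$, and on it the error is eventually at least $x_{j+1}/4$. So the distortion does not tend to zero, although $\mathcal B$ is finite. Two independent copies with $g(x)=x_1+x_2$ give the same failure in the multivariate setting.
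\end{ex}

\subsection{Examples for Multivariate Functional Quantization}

\begin{ex}
Let the $X_n$ be independent unit exponentials and let $g(x)=\min_nx_n$, a case studied by simulation in~\cite[Example~4]{SMG}. For $x,x'>0$,
\[
w_n(x)=e^{-Nx},\qquad d_n(x,x')\ge e^{-N\max\{x,x'\}}(x-x')^2 .
\]
Conditions A4--A8 hold, so
\[
\kappa^2\Dfr\to\frac9{4N^3}\sum_n\alpha_n^{-2},\qquad
\kappa^2\Dec\to\frac{e^{3-N}}{12}\sum_n\alpha_n^{-2}.
\]
The fixed point density $\lambda(x)=\frac N3e^{-Nx/3}$, $x\ge0$, attains the first limit with the simple decoder. To see this, note that $\lambda\ge\lambda(x)/2$ between $x$ and its codeword, so $K|x-Q_{K,\lambda}(x)|\le2/\lambda(x)$. Put $W=g(X)$. Since the quantizers are monotone, $|g(X)-g(Q(X))|\le\max_n|W-Q_{K_n,\lambda}(W)|$. As $W$ is exponential with parameter $N$, we have $\E[\lambda(W)^{-2}]<\infty$, and \eqref{eq:ui} follows.
\end{ex}

\begin{ex}
Let $X$ be Gaussian with any nonsingular covariance. If $g$ is the identity, the sum, or the product of the coordinates, then A6 holds and \eqref{eq:compopt} is optimal among all codes. For a single product $x_1x_2$, this extends the converse of~\cite{AKP} to arbitrary joint decoders. If instead $g(x)=|x|$ or $g(x)=|x|^2$, then $\phi_n(x)=|x|$ and
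\[
\Theta_n=\left(\int_0^\infty\bigl(w_n(x)+w_n(-x)\bigr)^{1/3}dx\right)^3 .
\]
For zero mean this is $\frac14\|w_n\|_{1/3}$. Discarding the signs gains the familiar 6~dB, and no code gains more in the limit.
\end{ex}

\begin{ex}
\label{ex:mod}
Let $X_1$ be uniform on $(0,b)$ with $b>1$, let $X_2-X_1$ be uniform on $(0,1)$ and independent of $X_1$, and let $g(x)=x_1$. Let $\chi$ be the piecewise linear function that equals $t^{1/3}$ at the integers. We claim that
\begin{equation}
\label{eq:mod}
\lim_{\kappa\to\infty}K_1^2\,D^*_\mathrm{fr}(K_1,K_2)=\frac{\chi(b)^3}{12\,b}.
\end{equation}

Distinct points of $(0,b)$ are adjacent in the first graph exactly when their distance is less than one. Let $m(x)$ be the number of points of $x+\Z$ in $(0,b)$. Each member of a set of $k$ pairwise nonadjacent points of $(0,b)$ has $m\ge k$. Thus the function $\tau$ equal to $1/m$ on $(0,b)$ and zero elsewhere is a fractional clique. Since $\|\tau^2w_1\|_{1/3}=\chi(b)^3/b$, Theorem~\ref{thm:conv} gives the lower bound.

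For the upper bound we use modulo binning~\cite{ZSE}. Fix $a\in(1,b)$. The first encoder compands $Y=X_1\bmod a$ with point density proportional to $f_Y^{1/3}$, producing $\widehat Y$. The second quantizes $X_2$ uniformly, producing $\widehat X_2$. Both errors tend to zero uniformly. For large $\kappa$, the point of $\widehat Y+a\Z$ nearest to $\widehat X_2-\frac12$ is therefore $X_1+\widehat Y-Y$, and the decoder outputs it. By Theorem~\ref{thm:comp}(c),
\[
K_1^2D\to\frac{\|f_Y\|_{1/3}}{12}=\frac{a^3\chi(b/a)^3}{12\,b}.
\]
Letting $a\downarrow1$ proves \eqref{eq:mod}. For noninteger $b$, the limit is strictly below the value $1/12$ obtained with a uniform fine quantizer.
\end{ex}

\section{Conclusions}
\label{sec:summary}

For densities that are positive on a rectangular support, and under a growth and moment condition, we have found the exact leading term of the fixed-rate DFSQ distortion over all codes. It is attained by folding, companding, and evaluating the computation at the codewords. The simple decoder of~\cite{SMG} is thus part of an asymptotically optimal architecture, even for nonsmooth computations and discontinuous densities.

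Three problems are not settled here: the exact constant for general supports, the entropy-constrained constant when equivalent values exist, and the extension to vector observations at each terminal.

\appendices

\section{Proof of Theorem~\ref{thm:comp}}
\label{app:comp}

Let $T_n=\Lambda_n(X_n)$. By A1 and A3, the law of $X$ is absolutely continuous with respect to the law with density $\prod_n\lambda_n(x_n)$. The map $x\mapsto(\Lambda_n(x_n))_n$ sends the latter to the uniform law on $[0,1]^N$. Hence $(T_1,\ldots,T_N)$ has a density.

Let $\xi_n$ be the fractional part of $K_nT_n$, which is almost surely nonzero. For bounded Borel $\psi$ and nonzero $m\in\Z^N$, the quantity $\E[\psi(X)e^{2\pi i\,m\cdot\xi}]$ is the Fourier transform of a fixed integrable function at the frequency $(m_nK_n)_n$. It tends to zero by the Riemann--Lebesgue lemma. Take $\psi(X)=e^{i\,t\cdot V}$ with $V=(g_n(X)/\lambda_n(X_n))_n$. It follows that $(V,(\xi_n-\frac12)_n)$ converges in distribution to $(V,(U_n)_n)$.

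Almost surely, $\Lambda_n$ has the positive derivative $\lambda_n(X_n)$ at $X_n$. The cell $(a,b]$ containing $X_n$ is then bounded for large $\kappa$ and shrinks to $X_n$. Moreover,
\[
K_n\lambda_n(X_n)(X_n-a)=\xi_n+o(1),\qquad K_n\lambda_n(X_n)(b-X_n)=1-\xi_n+o(1).
\]
Since the codeword is $(a+b)/2$ and $g$ is differentiable at $X$,
\[
Z_\kappa=\sum_{n=1}^N\frac{g_n(X)\,(\xi_n-\frac12)}{\alpha_n\lambda_n(X_n)}+o(1)\qquad\text{almost surely.}
\]
This proves (a).

The limit variable has second moment $\mathcal B$. For nonnegative variables converging in distribution, the lower limit of the means is at least the mean of the limit. When that mean is finite, the means converge to it exactly when the sequence is asymptotically uniformly integrable. Applying these facts to $|Z_\kappa|^2$ proves (b).

For (c), let $c=Q_{K_n,\lambda_n}(x)$. In every cell, bounded or not, $|\Lambda_n(x)-\Lambda_n(c)|\le1/K_n\le u_n(c)$. Thus $u_n(x)\le2u_n(c)$, which means $c\in J_n(x)$, and so $|x-c|\le\Delta_n(x)/K_n$. Changing one coordinate at a time gives
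\[
|Z_\kappa|\le\sum_n(\kappa/K_n)\,L_n(X)\Delta_n(X_n).
\]
The $Z_\kappa$ therefore have a common square-integrable bound, which implies $\mathcal B<\infty$ and \eqref{eq:ui}.

\section{Proof of Theorem~\ref{thm:conv}}
\label{app:conv}

The proof has three steps. We bound the error on one product cell, sum this bound over a fine product partition, and then limit the number of fine cells that can share an index.

\begin{lem}
\label{lem:cell}
Let $A=A_1\times\cdots\times A_N$, where the $A_n$ are bounded Borel sets of positive measure. Let $\sigma>0$, and let $B\subset A$ be Borel with $|A\setminus B|\le\sigma|A|$. Let $\bar g:\R^N\to\R^M$ be $C^1$ and let $a_1,\ldots,a_N\in\R^M$. Suppose that $|\bar g_n-a_n|\le\sigma|a_n|$ on the convex hull of $A$ whenever $a_n\ne0$. Then, for every $z\in\R^M$,
\[
\frac{12}{|A|}\int_B|\bar g-z|^2\ge(1-1600N^2\sqrt\sigma)\sum_{n=1}^N|a_n|^2|A_n|^2 .
\]
\end{lem}

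\begin{IEEEproof}
First suppose that every $a_n$ is nonzero. We prove the bound with $1100$ in place of $1600$. Rescale so that $\sum_n|a_n|^2|A_n|^2=1$. Let $\mu$ be the uniform probability on $A$, and let $v=\int_B|\bar g-z|^2d\mu$. We may assume $v\le1$ and $1100N^2\sqrt\sigma<1$.

Put $t=\sigma^{-1/4}$ and $B'=B\cap\{|\bar g-z|\le t\}$. Markov's inequality gives $\mu(B')\ge1-2\sqrt\sigma$. By Fubini's theorem, for each $n$ some line in direction $n$ meets $B'$ in a set whose projection $F_n\subset A_n$ satisfies $|F_n|\ge(1-2\sqrt\sigma)|A_n|$. Along that line, $\bar g$ expands distances by a factor of at least $(1-\sigma)|a_n|$. Hence
\begin{equation}
\label{eq:diam}
|a_n|\diam F_n\le4t .
\end{equation}

Let $F=\prod_nF_n$. Then $\mu(F)\ge1-2N\sqrt\sigma>2\sqrt\sigma$, so $F$ meets $B'$. By \eqref{eq:diam}, the oscillation of $\bar g$ on $F$ is at most $8Nt$. Therefore $|\bar g-z|\le9Nt$ on all of $F$.

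Let $V$ be uniform on $F$, and write $\Var$ for the trace of the covariance. The coordinates of $V$ are independent. Among sets of given measure an interval has the least variance, so
\[
\Var\Bigl(\sum_na_nV_n\Bigr)\ge\sum_n\frac{|a_n|^2|F_n|^2}{12}\ge\frac{(1-2\sqrt\sigma)^2}{12}.
\]
By \eqref{eq:diam}, the function $\bar g(x)-\sum_na_nx_n$ has oscillation at most $4N\sigma t\le4N\sqrt\sigma$ on $F$. The triangle inequality for standard deviations gives $(12\Var\bar g(V))^{1/2}\ge1-16N\sqrt\sigma$. Consequently
\begin{align*}
12v&\ge12\,\mu(F)\Var\bar g(V)-12\,\mu(F\setminus B)(9Nt)^2\\
&\ge(1-2N\sqrt\sigma)(1-16N\sqrt\sigma)^2-972N^2\sqrt\sigma\ \ge\ 1-1100N^2\sqrt\sigma .
\end{align*}

If all the $a_n$ vanish, there is nothing to prove. If only some vanish, fix the coordinates with $a_n=0$, and let $\sigma'$ be the fraction of the resulting slice of $A$ that lies outside $B$. Apply the case just proved to the slice, with $\sigma+\sigma'$ in place of $\sigma$, and average over slices. The average of $\sqrt{\sigma+\sigma'}$ is at most $\sqrt{2\sigma}$, and $1100\sqrt2<1600$.
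\end{IEEEproof}

The next step uses Whitney's theorem~\cite{Whitney}, \cite[Theorem~3.1.16]{Federer}: if a measurable map is approximately differentiable almost everywhere on a measurable set $E\subset\R^N$, then it agrees with a $C^1$ map on $\R^N$ outside a subset of $E$ of arbitrarily small measure. The two derivatives agree almost everywhere on the set where the maps agree.

\begin{lem}
\label{lem:fine}
Assume A1 and A2. For each $\eps\in(0,1)$ there is $\delta>0$ with the following property. Partition each axis into countably many Borel sets of diameter at most $\delta$, and let $\ell_n(x)$ be the measure of the set containing $x$ on axis $n$. If $\hat g:\R^N\to\R^M$ is constant on each product cell, then there is a Borel set $\Omega$ with $\Pr\{X\in\Omega\}\ge1-\eps$ and
\[
12\E\bigl[|g(X)-\hat g(X)|^2\bigr]\ge(1-\eps)\sum_{n=1}^N\int_\Omega|g_n(x)|^2\ell_n(x_n)^2f(x)\,dx .
\]
\end{lem}

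\begin{IEEEproof}
By the theorems of Whitney and Lusin and by inner regularity, we can choose a $C^1$ map $\bar g$, a number $c>0$, and a compact set $\Gamma$ with $\Pr\{X\in\Gamma\}\ge1-\eps/2$ as follows. On $\Gamma$, we have $g=\bar g$ and $g_n=\bar g_n$, each $|g_n|$ takes no value in $(0,c)$, and the restriction of $f$ is continuous and positive.

Fix a small $\sigma\in(0,1)$. Let $\Gamma^\delta$ be the closed $\delta$-neighborhood of $\Gamma$ in the maximum norm. By compactness, for small enough $\delta$:
\begin{enumerate}
\item[(i)] $|\bar g_n(x)-\bar g_n(x')|\le\sigma c$ for $x\in\Gamma$ and $\|x-x'\|_\infty\le\delta$;
\item[(ii)] $f(x')\ge(1-\sigma)f(x)$ for $x,x'\in\Gamma$ with $\|x-x'\|_\infty\le\delta$;
\item[(iii)] $|\Gamma^\delta\setminus\Gamma|\,\max_\Gamma f\le\sigma\eps/2$.
\end{enumerate}
Call a product cell $A$ \emph{good} if $|A|>0$ and $|A\setminus\Gamma|\le\sigma|A|$. Let $\Omega$ be the part of $\Gamma$ covered by good cells. The other cells that meet $\Gamma$ lie in $\Gamma^\delta$, so their total measure is at most $|\Gamma^\delta\setminus\Gamma|/\sigma$. By (iii), $\Pr\{X\in\Omega\}\ge1-\eps$.

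In a good cell $A$, choose $x^0\in A\cap\Gamma$ and set $a_n=\bar g_n(x^0)$. By (i), Lemma~\ref{lem:cell} applies with $B=A\cap\Gamma$. Also $|g_n|\le(1+\sigma)|a_n|$ on $B$. This is true even if $a_n=0$, since then $|g_n|<c$ on $B$, which forces $g_n=0$. Using (ii), we obtain
\[
12\int_B|g-\hat g|^2f\ge\frac{(1-\sigma)(1-1600N^2\sqrt\sigma)}{(1+\sigma)^2}\sum_n\int_B|g_n|^2\ell_n^2f .
\]
Choose $\sigma$ at the outset so that the fraction is at least $1-\eps$, and sum over the good cells.
\end{IEEEproof}

For a Borel set $\Omega\subset\R^N$, write
\[
w_n^\Omega(x)=\int\one_\Omega(x;y)\,|g_n(x;y)|^2f(x;y)\,dy .
\]
Given a code with fMSE $D$, regard its output as a function $\hat g$ of the source vector, and let
\[
e_n(x)=\int|g(x;y)-\hat g(x;y)|^2f(x;y)\,dy .
\]
Then $\int e_n=D$. If $q_n(x)=q_n(x')$, then $\hat g(x;y)=\hat g(x';y)$ for all $y$, and hence
\begin{equation}
\label{eq:de}
d_n(x,x')\le2e_n(x)+2e_n(x').
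\end{equation}

\begin{lem}
\label{lem:count}
Assume A1 and A2. Fix fractional cliques $\tau_1,\ldots,\tau_N$ and $\eps\in(0,1)$. There is $D_0>0$ with the following property. For every code with $D\le D_0$, there are Borel sets $G_n\subset\R$ and $\Omega\subset\prod_nG_n$, and Borel functions $\ell_n:G_n\to(0,\infty)$, such that $\Pr\{X\in\Omega\}\ge1-\eps$ and
\begin{gather}
12D\ge(1-\eps)\sum_{n=1}^N\int_{G_n}w_n^\Omega\,\ell_n^2, \label{eq:lower}\\
\int_{G_n\cap q_n^{-1}(k)}\frac{\tau_n}{\ell_n}\le1+\eps\qquad\text{for every $n$ and every index $k$.} \label{eq:count}
\end{gather}
\end{lem}

\begin{IEEEproof}
Take $\delta$ from Lemma~\ref{lem:fine}, applied with $\eps/2$, and fix $n$. Give the measurable functions on $\R^{N-1}$ the topology of convergence in Gaussian measure, which is separable and metrizable. The map $x\mapsto(f(x;\cdot),g(x;\cdot))$ into this space is Borel by Fubini's theorem. Lusin's theorem gives a compact set $C_n\subset\R\setminus\delta\Z$, with $\Pr\{X_n\notin C_n\}\le\eps/(4N)$, on which this map and $\tau_n$ are continuous.

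By Fatou's lemma along almost everywhere convergent subsequences, $d_n$ is lower semicontinuous on $C_n\times C_n$. The sets $C_{n,j}=C_n\cap[j\delta,(j+1)\delta]$ are compact and disjoint, and only finitely many are nonempty.

We claim that there is $\eta>0$ such that, for every set $J$ of integers and all points $x_j\in C_{n,j}$, $j\in J$,
\begin{equation}
\label{eq:stable}
d_n(x_i,x_j)\le4\eta\ \text{ for all }i,j\in J\quad\Longrightarrow\quad\sum_{j\in J}\tau_n(x_j)\le1+\eps .
\end{equation}
Otherwise, take counterexamples with $\eta\to0$, and pass to a subsequence along which $J$ is fixed and each $x_j$ converges. The limits are distinct because the $C_{n,j}$ are disjoint. They are pairwise nonadjacent by lower semicontinuity, and their total weight is at least $1+\eps$. This contradicts the definition of a fractional clique. Choose one $\eta$ that works for all $n$.

None of these choices depends on the code. Since $|\{e_n>\eta\}|\le D/\eta$ and $X_n$ has a density, there is $D_0>0$ such that $D\le D_0$ implies $\Pr\{e_n(X_n)>\eta\}\le\eps/(4N)$ for all $n$.

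Given such a code, partition axis $n$ into the sets $A_{k,j}=q_n^{-1}(k)\cap[j\delta,(j+1)\delta)$. Lemma~\ref{lem:fine} supplies the functions $\ell_n$ and a set $\Omega_0$ of probability at least $1-\eps/2$. The set $\{\ell_n=0\}$ is a countable union of null sets. Put
\[
G_n=C_n\cap\{e_n\le\eta\}\cap\{\ell_n>0\},\qquad\Omega=\Omega_0\cap\prod_nG_n .
\]
Then $\Pr\{X\in\Omega\}\ge1-\eps$, and \eqref{eq:lower} holds.

Finally, $\ell_n=|A_{k,j}|$ on $A_{k,j}$. The left side of \eqref{eq:count} is therefore at most $\sum_j\sup_{G_n\cap A_{k,j}}\tau_n$, summed over the nonempty intersections. By \eqref{eq:de}, any selection of one point from each of them satisfies the hypothesis of \eqref{eq:stable}. This proves \eqref{eq:count}.
\end{IEEEproof}

We can now prove the theorem. Choose $\tau_n$ with $\|\tau_n^2w_n\|_{1/3}>\theta_n$ if $\theta_n>0$, and let $\tau_n=0$ otherwise. Suppose that no $D_0$ satisfies \eqref{eq:conv}. Then for each $i\ge1$ there is a code with $12D<\sum_n\theta_n/K_n^2$ whose fMSE is small enough for Lemma~\ref{lem:count} with $\eps_i=2^{-i}$. Let $\Omega_i$ be the resulting set.

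Summing \eqref{eq:count} over $k$ gives $\int_{G_n}\tau_n/\ell_n\le(1+\eps_i)K_n$. Since $w_n^{\Omega_i}$ vanishes off $G_n$, H\"older's inequality gives
\[
\|\tau_n^2w_n^{\Omega_i}\|_{1/3}\le\left(\int_{G_n}w_n^{\Omega_i}\ell_n^2\right)\left(\int_{G_n}\frac{\tau_n}{\ell_n}\right)^2 .
\]
Combining these with \eqref{eq:lower},
\begin{equation}
\label{eq:final}
12D\ge\frac{1-\eps_i}{(1+\eps_i)^2}\sum_{n=1}^N\frac{\|\tau_n^2w_n^{\Omega_i}\|_{1/3}}{K_n^2}.
\end{equation}
By the Borel--Cantelli lemma, $\one_{\Omega_i}\to1$ almost everywhere on $\{f>0\}$. Two applications of Fatou's lemma give $\liminf_i\|\tau_n^2w_n^{\Omega_i}\|_{1/3}\ge\|\tau_n^2w_n\|_{1/3}$. For large $i$, the coefficient of $K_n^{-2}$ in \eqref{eq:final} is thus at least $\theta_n$ for every $n$. This contradiction proves \eqref{eq:conv}. Letting $\theta_n$ increase to $\Theta_n$ gives the last assertion.

\section{Proof of Theorem~\ref{thm:main}}
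\label{app:main}

We first show that companders approach \eqref{eq:compopt}. We then apply this to the folded source and construct a fractional clique that matches its performance.

\begin{lem}
\label{lem:ach}
Assume A1 and A4.
\begin{enumerate}
\item[(a)] Suppose that, for constants $c_n>0$, each $\lambda_n\ge c_n\lambda_0$, with equality outside a bounded set. Then \eqref{eq:bennett} holds.
\item[(b)] We have $\|w_n\|_{1/3}\le\int w_n/\lambda_0^2<\infty$. The infimum of $\mathcal B$ over the point densities in (a) is at most \eqref{eq:compopt}.
\end{enumerate}
\end{lem}

\begin{IEEEproof}
(a) The function $u_n(x)$ lies between two positive multiples of $(1+|x|)^{-\beta}$. So $t\in J_n(x)$ implies $1+|t|\le C(1+|x|)$ for a constant $C$. It follows that $\Delta_n(x_n)=O((1+|x_n|)^{1+\beta})$ and $L_n(x)=O((1+|x|)^r)$. By A4, Theorem~\ref{thm:comp}(c) applies.

(b) The integral $\int w_n/\lambda_0^2=\E[|g_n(X)|^2/\lambda_0(X_n)^2]$ is finite by A4, and it bounds $\|w_n\|_{1/3}$ by H\"older's inequality. Put $b_n=\int w_n^{1/3}$ and take $\lambda_n\propto w_n^{1/3}\one_{[-T,T]}+\eps\lambda_0$. The normalizing constant is at most $b_n+\eps$, so
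\[
\int\frac{w_n}{\lambda_n^2}\le(b_n+\eps)^2\left(b_n+\frac1{\eps^2}\int_{|x|>T}\frac{w_n}{\lambda_0^2}\right).
\]
The right side tends to $b_n^3$ as $T\to\infty$ and then $\eps\to0$.
\end{IEEEproof}

Under A6, the indicator of a Borel set of pairwise adjacent points covering almost all of $\{w_n>0\}$ is a fractional clique. So $\Theta_n=\|w_n\|_{1/3}$, and Theorem~\ref{thm:conv} and Lemma~\ref{lem:ach} finish the proof. From now on assume A5.

\begin{lem}
\label{lem:fold}
The map $\phi_n$ is Borel. There are countably many disjoint Borel sets covering almost all of $I_n$, on each of which $\phi_n$ is bi-Lipschitz. They can be chosen so that every point of each set is a density point of that set, at which $\phi_n$ has a nonzero derivative along the set.
\end{lem}

\begin{IEEEproof}
Equivalence is a closed relation on $I_n$. The least absolute value $m(x)$ in the class of $x$ is therefore lower semicontinuous. The chosen representative is $m(x)$ on the Borel set where $m(x)$ lies in $I_n$ and is equivalent to $x$, and it is $-m(x)$ elsewhere. So $\phi_n$ is Borel.

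We use two facts about a locally Lipschitz function $a:\R\to\R$. Let $E$ be the set where $a'$ exists and is nonzero. First, $a(\R\setminus E)$ is null, by the inequality $|a(S)|\le\int_S|a'|$. Second, $E$ is a countable union of Borel pieces on which $a$ is bi-Lipschitz. Indeed, $E$ is covered by the closed sets
\[
\{t:\ |a(t')-a(t)|\ge|t'-t|/k\ \text{ whenever }|t'-t|<1/k\},\qquad k\ge1,
\]
and we may cut the $k$th set into parts of diameter less than $1/k$.

Let $a_1,a_2,\ldots$ list the components of the maps $t\mapsto g(t;y)$, where $y$ runs through a countable dense subset of $\prod_{m\ne n}I_m$. Let $E_i$ be the set just described for $a_i$, and let $E_0=I_n\setminus\bigcup_{i\ge1}E_i$.

We claim that $w_n=0$ almost everywhere on $E_0$. Given $y\in\prod_{m\ne n}I_m$, take $y_k\to y$ from the dense set. The maps $g(\cdot;y_k)$ converge locally uniformly and have locally uniform Lipschitz bounds. Their derivatives thus converge weak-$*$ to $g_n(\cdot;y)$ on bounded intervals. Each of these derivatives vanishes almost everywhere on $E_0$, so $g_n(\cdot;y)$ does too. Fubini's theorem proves the claim.

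Hence almost every $x$ with $w_n(x)>0$ lies in some $E_i$, $i\ge1$. We have $a_i(\phi_n(x))=a_i(x)$. If $x\in E_i$ and $\phi_n(x)\notin E_i$, then $a_i(x)$ lies in the null set $a_i(\R\setminus E_i)$. By the second fact, such $x$ form a null set. For two pieces $E',E''$ of $E_i$, on the set of $x\in I_n\cap E'$ with $\phi_n(x)\in E''$ we have $\phi_n=(a_i|_{E''})^{-1}\circ a_i$, which is bi-Lipschitz. On $\{w_n=0\}$, the map $\phi_n$ is the identity.

Make these countably many sets disjoint. On each one, extend $\phi_n$ to a Lipschitz function on $\R$. Discard the null set of points that are not density points or at which the extension is not differentiable. At the remaining points, the derivative is nonzero by the lower Lipschitz bound.
\end{IEEEproof}

\emph{The folded source.} Let $\phi(x)=(\phi_n(x_n))_n$ and $Y=\phi(X)$. Replacing one coordinate at a time shows that $g\circ\phi=g$ on $I$. The map $\phi$ is bi-Lipschitz on each product of the sets in Lemma~\ref{lem:fold}, so preimages of null sets are null and $Y$ has a density. Also $|Y|\le|X|$. Thus $Y$ satisfies A1 and A4 with the same $g$, and $g$ is almost surely differentiable at both $X$ and $Y$.

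Write $s_n=|\phi_n'|$. Differentiating $g=g\circ\phi$ as the $n$th coordinate moves within its piece gives
\[
|g_n(X)|=s_n(X_n)\,|g_n(Y)|\qquad\text{almost surely.}
\]
For Borel $\psi\ge0$, a change of variables on each piece now yields
\begin{equation}
\label{eq:push}
\E\bigl[\psi(Y_n)|g_n(Y)|^2\bigr]=\int\psi(\phi_n(x))\frac{w_n(x)}{s_n(x)^2}\,dx=\int\psi(v)\,\widetilde w_n(v)\,dv .
\end{equation}
So $\widetilde w_n$ is the $n$th weighted density of $Y$. In particular, it is finite almost everywhere. Encoder $n$ can compute $Y_n$, and $g(Y)=g(X)$. Lemma~\ref{lem:ach}, applied to $Y$, shows that the designs \eqref{eq:design} give
\begin{equation}
\label{eq:upper}
\limsup_{\kappa\to\infty}\kappa^2\Dfr\le\sum_{n=1}^N\frac{\|\widetilde w_n\|_{1/3}}{12\alpha_n^2}<\infty .
\end{equation}

\emph{A matching fractional clique.} Let $P_n$ consist of the points $x$ in the pieces of Lemma~\ref{lem:fold} such that $w_n(x)>0$, $\widetilde w_n(\phi_n(x))<\infty$, and $f(x;\cdot)>0$ almost everywhere on $\prod_{m\ne n}I_m$. This set contains almost all of $\{w_n>0\}$. Define
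\[
\tau(x)=\frac{w_n(x)\,s_n(x)^{-3}}{\widetilde w_n(\phi_n(x))}\quad\text{for }x\in P_n,\qquad\tau(x)=0\quad\text{otherwise.}
\]
If $x,x'\in P_n$ are nonadjacent, then $g(x;\cdot)=g(x';\cdot)$ almost everywhere on $\prod_{m\ne n}I_m$, and hence everywhere on it by continuity. Thus $\phi_n(x)=\phi_n(x')$. By \eqref{eq:wfold}, $\tau$ sums to at most one on each fiber of $\phi_n$, so it is a fractional clique.

Apply \eqref{eq:push} with $\psi=\widetilde w_n^{-2/3}$ on $\{0<\widetilde w_n<\infty\}$ and $\psi=0$ elsewhere. This gives
\[
\int(\tau^2w_n)^{1/3}=\int_{P_n}\frac{w_n(x)}{s_n(x)^2}\,\widetilde w_n(\phi_n(x))^{-2/3}\,dx=\int\widetilde w_n^{1/3}.
\]
Hence $\Theta_n\ge\|\widetilde w_n\|_{1/3}$ for every $n$. Comparing \eqref{eq:upper} with Theorem~\ref{thm:conv} forces equality for every $n$. This proves \eqref{eq:main} and shows that $\tau$ is a maximizer.

\section{Proof of Theorem~\ref{thm:ec}}
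\label{app:ec}

In this appendix, functions inside an expectation are evaluated at $X_n$.

\emph{Achievability.} Let $E_T=\{x:|x|\le T,\ \gamma_n(x)\le T\}$, and take $\lambda_n\propto\gamma_n\one_{E_T}+\eps\lambda_0$. Lemma~\ref{lem:ach}(a) applies. By A4 and A7, the quantity
\[
\delta_n=\E[\log(f_n/\lambda_n)]=-h(X_n)-\E[\log\lambda_n]
\]
is finite. Let $r_K(x)$ be $K$ times the probability that $X_n$ lies in the cell of $Q_{K,\lambda_n}$ containing $x$. By Lebesgue's differentiation theorem, $r_K\to f_n/\lambda_n$ almost everywhere. Since $t\log t$ is bounded below, Fatou's lemma gives
\[
\log K-H(Q_{K,\lambda_n}(X_n))=\int(r_K\log r_K)\,\lambda_n\ge\delta_n-o(1).
\]
So $K_n=\lfloor2^{R_n+\delta_n-\eps}\rfloor$ meets the entropy constraint for large $\kappa$. By \eqref{eq:bennett},
\[
\limsup\kappa^2\Dec\le\sum_n\frac{2^{2\eps+2h(X_n)}}{12\alpha_n^2}\,2^{2\E[\log\lambda_n]}\E[\gamma_n^2/\lambda_n^2].
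\]
The normalization of $\lambda_n$ cancels in the last two factors, and their product is at most
\[
2^{2\E[\log(\gamma_n+\eps\lambda_0)]}\left(1+\eps^{-2}\int_{\R\setminus E_T}w_n/\lambda_0^2\right).
\]
Letting $T\to\infty$ and then $\eps\to0$ gives the upper bound in \eqref{eq:ec}.

\emph{Converse.} It suffices to consider a sequence of codes that meet the entropy constraints and have $\kappa^2D$ bounded. Fix $n$, and let $p(x)=\Pr\{q_n(X_n)=q_n(x)\}$. Then
\begin{equation}
\label{eq:rate}
\E[\log(\kappa p)]\ge\log\kappa-R_n=-\log\alpha_n+o(1).
\end{equation}

We first show that the positive parts of $\log(\kappa p(X_n))$ are uniformly integrable. Partition $S_n$ into the sets $A=S_n\cap q_n^{-1}(k)\cap[j,j+1)$, and let $b(x)$ be the measure of the set containing $x$. Integrating A8 and \eqref{eq:de} over $A\times A$ gives
\[
\frac{|A|^3}{12}\int_A\rho_n^2\le4|A|\int_Ae_n .
\]
Hence $\int_{S_n}\rho_n^2b^2\le48D$. With $\nu(x)=1/(4+4\lfloor x\rfloor^2)$, we also have $\E[\nu p/(bf_n)]\le\sum_{j\in\Z}\nu(j)\le1$. Now write
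\[
\kappa p=\frac{\kappa\rho_nb}{\sqrt{f_n}}\cdot\frac{\nu p}{bf_n}\cdot\frac{f_n^{3/2}}{\rho_n\nu}.
\]
The first factor has bounded second moment, and the second has bounded mean. The third does not depend on the code and has an integrable logarithm. The uniform integrability follows.

By A6 and A7, there is a Borel set of pairwise adjacent points that contains $X_n$ almost surely. Let $\tau_n$ be its indicator. Since $D\to0$, we may apply Lemma~\ref{lem:count} with $\eps\to0$ along the sequence. Fix $\xi\in(0,1)$ and set
\[
T_n=\{x\in G_n:\ \tau_n(x)=1,\ w_n^\Omega(x)\ge(1-\xi)w_n(x)>0\},
\]
\[
\pi_n=\Pr\{X_n\in T_n\},\qquad v_n=\kappa^2\int_{T_n}w_n\ell_n^2 .
\]
We have
\[
\xi\int_{\R\setminus T_n}w_n\le\int(w_n-w_n^\Omega)=\int_{\R^N\setminus\Omega}|g_n|^2f\to0 .
\]
As $w_n(X_n)>0$ almost surely, this implies $\pi_n\to1$. By uniform integrability, the complement of $T_n$ contributes at most $o(1)$ to the left side of \eqref{eq:rate}.

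On $T_n$, use the identity
\[
\log(\kappa p)=\log\frac p{\ell_nf_n}+\log(\kappa\gamma_n\ell_n)+\log\frac{f_n}{\gamma_n}.
\]
Multiplying \eqref{eq:count} by the probability of index $k$ and summing gives $\E[\one_{T_n}p/(\ell_nf_n)]\le1+\eps$. Also $\E[\one_{T_n}(\kappa\gamma_n\ell_n)^2]=v_n$. Jensen's inequality for the first two terms and A7 for the third give
\[
\E[\log(\kappa p)]\le\pi_n\log\frac{1+\eps}{\pi_n}+\frac{\pi_n}2\log\frac{v_n}{\pi_n}-h(X_n)-\E[\log\gamma_n]+o(1).
\]
Together with \eqref{eq:rate}, this shows that
\[
\liminf v_n\ge\alpha_n^{-2}\,2^{2h(X_n)+2\E[\log\gamma_n]} .
\]
Finally, \eqref{eq:lower} gives $12\kappa^2D\ge(1-\eps)(1-\xi)\sum_nv_n$. Taking the lower limit and then letting $\xi\to0$ completes the proof.

\end{document}
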